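\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\MMSE}{\mathrm{MMSE}_{\leq D}}

\title{A universal spectral barrier for permutation-based problems,\\
and cumulants of permuted matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-degree lower bounds for estimation are usually derived one model at a time. We prove a bound
that depends on the signal only through a few norms. A symmetric $n\times n$ matrix $A$ is observed in
Gaussian noise after a uniformly random relabelling. Assume that its entries are small, and that its
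row sums and squared row norms are small compared with $n^{1/3}$. If $\|A\|_{op}\leq\sqrt n$, then
low-degree polynomials estimate no function of a few labels appreciably better than a constant does. If
$\|A\|_{op}\geq(1+\eps)\sqrt n$, then a spectral method succeeds. For vertex-transitive matrices,
$n^{1/3}$ can be replaced by $n^{1/2}$. Both exponents are optimal. In particular, the Kesten--Stigum
threshold is the exact low-degree threshold of every balanced Gaussian block model with $K\ll n^{1/3}$
groups, whereas some such models with $n^{1/3+\eps}$ groups can be recovered exactly, in polynomial
time, far below it.
\end{abstract}

\section{Introduction}

Many statistical problems ask for a structure that has been hidden by relabelling the rows and columns
of a matrix. The matrix is a band in seriation, is constant on blocks in community detection, and is a
function of distances in latent space models. In these problems, efficient algorithms appear to need
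much more signal than exhaustive search does. The best known algorithm is often principal component
analysis. One would like to know whether this reflects a general law, and where such a law stops.

Low-degree polynomials (LD) are the standard model of computation for this question
\cite{Hop18,Wein25}. The failure of polynomials of polylogarithmic degree is taken as evidence against
polynomial-time algorithms. Let $Y=X+E$, where $E$ has i.i.d.\ standard Gaussian entries and is
independent of the signal $X$ and of a real target $x$. Write
\[
\MMSE(x):=\inf_{\deg f\leq D}\E\big[(f(Y)-x)^2\big].
\]
Schramm and Wein \cite[Theorem 2.2]{SW22} proved that
\begin{equation}\label{eq:SW}
\MMSE(x)\ \geq\ \Var(x)-\sum_{1\leq|\alpha|\leq D}\frac{\kappa_{x,\alpha}^2}{\alpha!}\enspace,
\end{equation}
where $\alpha$ runs over multisets of entries, and $\kappa_{x,\alpha}$ is the joint cumulant of $x$ and
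$(X_e)_{e\in\alpha}$.

This inequality and its binary analogue have been applied to planted submatrices \cite{SW22}, block
models \cite{LG24}, dense cycles \cite{MWZ23} and Gaussian mixtures \cite{EGV25a}, all with independent
labels. Even, Giraud and Verzelen \cite{EGV25} extended the method to random permutations. They
obtained, up to polylogarithmic factors, LD barriers for band seriation, multiple feature matching and
balanced clustering. Sharper methods have been developed for particular priors
\cite{SoW25,CGGV25,FS26,FJSW26}. For instance, the Kesten--Stigum (KS) threshold is known to be the LD
threshold of degree-balanced block models with a fixed number $K$ of groups \cite{SoW25}, and of the
symmetric block model with $K\ll\sqrt n$ groups \cite{CMSW25}. It ceases to be the threshold of the
symmetric model when $K\gg\sqrt n$ \cite{CMSW25,CGV25}.

These proofs use the explicit form of the signal. The results that we know for general signals concern
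detection \cite{YZZ24,EH25,BB25}, or the recovery of planted subgraphs \cite{Hul26}, where the signal is
non-negative. For a general signed matrix, the cumulants are small only because of cancellations, and
no formula for them is available.

\medskip
\noindent{\bf Our main contributions}\smallskip

1- We prove an LD lower bound for an arbitrary permuted matrix and an arbitrary target, under
assumptions on norms only (Theorem~\ref{thm:main}). It extends to independent labels, to rectangular
matrices (Theorem~\ref{thm:general}) and to binary observations.\smallskip

2- The constant in front of the operator norm is sharp (Theorem~\ref{thm:upper}). Spectral methods are
therefore LD-optimal for weak recovery on the whole class.\smallskip

3- We show that the class cannot be enlarged by a power of $n$ in the row norms
(Proposition~\ref{prop:sharp}). This reveals a transition at $K=n^{1/3}$ groups in general block models.

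\medskip
The main tool is an inequality for graph integrals (Lemma~\ref{lem:core}). It captures the
cancellations along the paths of a graph through the operator norm, and gains a small factor from each
independent cycle. Here are three consequences of the lower bound.

\medskip
\noindent{\bf Block models.} Take $K$ groups of equal size and \emph{any} connectivity matrix with
equal row sums. If $K\leq n^{1/3-\delta}$, then the KS threshold is the exact LD threshold. If the
connectivity matrix has a transitive symmetry, this holds up to $K\leq n^{1/2-\delta}$. Without
symmetry, it can fail by a polynomial factor as soon as $K=n^{1/3+\delta}$.

\medskip
\noindent{\bf Seriation.} The barrier of \cite{EGV25} holds for every matrix with the same amplitude and
row sparsity as the band. On a circle, or on any finite abelian group, we obtain the exact threshold
for every sufficiently spread profile, signed or not. It is given by the largest Fourier coefficient.

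\medskip
\noindent{\bf Clustering with prescribed group sizes.} We obtain hardness up to the spectral threshold,
with no logarithmic loss, for a large class of laws of the centers. The centers may be dependent or
sparse.

\medskip
\noindent{\bf Limitations and perspectives.} Our lower bounds concern polynomials, so they are only
evidence about general algorithms. When the row sums carry information, the sharp threshold need not be
spectral \cite{SoW25}, and we lose polylogarithmic factors. For graphs of bounded degree we do not get
the sharp constant. We do not treat multiple feature matching, which involves many independent
permutations.

\paragraph{Notation and organisation of the manuscript.}
We write $\|A\|_\infty=\max_{ij}|A_{ij}|$ and $\|A\|_{row}^2=\max_i\sum_jA_{ij}^2$, and $\1$ for the
all-ones vector. Graphs may have multiple edges. Section~\ref{sec:main} states the main results, and
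Section~\ref{sec:method} proves the lower bound. Sections~\ref{sec:seriation} and~\ref{sec:clustering}
treat seriation and clustering. The two lemmas of Section~\ref{sec:method} and the algorithmic results
are proved in the appendices.

\section{Permuted matrices}\label{sec:main}

\paragraph{Setup:} A \emph{template} is a symmetric matrix $A\in\R^{n\times n}$ with zero diagonal.
We draw a uniform permutation $\pi^*$ of $[n]$ and observe
\begin{equation}\label{eq:model}
Y_{ij}=A_{\pi^*(i)\pi^*(j)}+E_{ij},\qquad 1\leq i<j\leq n,\qquad
E_{ij}\stackrel{\text{i.i.d.}}{\sim}\mathcal N(0,1).
\end{equation}
The template is known, which only strengthens a lower bound. Subtracting a constant from its
off-diagonal entries does not change the problem. A \emph{target of order $k$} is any variable
$x=F(\pi^*(1),\ldots,\pi^*(k))$. Examples are an entry of the signal, the indicator that two items are
in the same group, and the indicator that one item lies between two others.

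The automorphisms of $A$ are the permutations $\gamma$ with $A_{\gamma(i)\gamma(j)}=A_{ij}$ for all
$i,j$. With $O$ running over the orbits of the automorphism group, define
\[
\|A\|_{orb}:=\max_i\sum_O\Big|\sum_{j\in O}A_{ij}\Big|\enspace.
\]
This is at most $\max_i\sum_j|A_{ij}|$. If $A$ is \emph{transitive}, meaning that there is a single orbit,
then $\|A\|_{orb}=\|A\1\|_\infty$, which vanishes after centering.

\subsection{LD lower bound for an arbitrary template}

\begin{thm}\label{thm:main}
Let $\eta\geq n^{-1/2}$, and let $A$ be a template with $\|A\|_{op}\leq\sqrt n$ and
$\|A\|_\infty\leq\eta$. Assume one of the two conditions
\[
\text{\rm(a)}\quad\max\big(\|A\|_{row}^2,\|A\1\|_\infty\big)\leq\eta\,n^{1/3},\qquad\qquad
\text{\rm(b)}\quad\max\big(\|A\|_{row}^2,\|A\|_{orb}\big)\leq\eta\,n^{1/2}.
\]
Then, for all $D,k\geq1$ and every target $x$ of order $k$,
\begin{equation}\label{eq:main}
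\MMSE(x)\ \geq\ \big(1-(2D+k)^{40}\eta\big)\Var(x)\enspace.
\end{equation}
\end{thm}

Condition (a) requires no symmetry, no sign pattern and no rank constraint. To rule out polylogarithmic
degrees, it suffices that $1/\eta$ be a large enough power of $\log n$. If $\eta\leq n^{-\delta}$, the
theorem rules out all degrees up to $n^{\delta/41}$.

\begin{rem}[Binary observations]
Suppose that $Y_{ij}$ is Bernoulli with parameter $P_{\pi^*(i)\pi^*(j)}\in[q_0,q_1]\subset(0,1)$. For
any constant $q$, let $A$ have off-diagonal entries $(P_{ij}-q)/\sqrt{q_0(1-q_1)}$. Then \eqref{eq:SW}
holds with the cumulants of this template, the sum being restricted to sets $\alpha$; see \cite{SW22}
and \cite[Proposition 1]{LG24}. Our proof bounds that sum, so Theorem~\ref{thm:main} applies unchanged.
\end{rem}

\subsection{Matching the LD lower bound with a spectral procedure}

The next result is a form of the Baik--Ben Arous--P\'ech\'e transition \cite{BBP05,BGN11,Hua18}. We prove
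it in Appendix~\ref{app:upper}, because we need it for arbitrary spectra and in terms of mean squared
error.

\begin{thm}\label{thm:upper}
For every $\eps\in(0,1)$ there is $c>0$ with the following property. Consider a sequence of templates
with $\|A\|_{op}\geq(1+\eps)\sqrt n$, $\|A\|_{row}^2\leq\sqrt n$ and $\|A\1\|_\infty=o(\sqrt n)$. For $n$
large, there are a spectral projector $\Pi$ of $A$ and a polynomial-time estimator $\hat x$ of
$x=\Pi_{\pi^*(1)\pi^*(2)}$ such that $\Var(x)>0$ and
\[
\E[(\hat x-x)^2]\leq(1-c)\Var(x)\enspace.
\]
\end{thm}

We say that \emph{weak recovery} is achieved if this last inequality holds, with $c>0$ fixed, for some
non-constant target of order $2$. The two theorems give the exact threshold.

\begin{cor}\label{cor:dichotomy}
Fix $\delta,\eps>0$. Let $\|A\|_\infty\leq\eta$, and assume {\rm(a)} or {\rm(b)}, where
$n^{-1/2}\leq\eta\leq n^{-\delta}$. If $\|A\|_{op}\leq\sqrt n$, no polynomial of degree at most
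$n^{\delta/41}$ achieves weak recovery. If $\|A\|_{op}\geq(1+\eps)\sqrt n$, weak recovery is possible in
polynomial time.
\end{cor}

\subsection{Block models, and optimality of the exponents}

Split $[n]$ into $K$ groups of size $n/K$. Let $B$ be a symmetric $K\times K$ matrix with equal row sums,
centered so that $B\1=0$. In the \emph{balanced block model}, $A_{ij}=B_{ab}$ when $i\neq j$ lie in groups
$a$ and $b$. The KS threshold is $\theta=1$, where $\theta:=\sqrt n\,\|B\|_{op}/K$.

\begin{cor}\label{cor:sbm}
Fix $\delta,\eps>0$. Assume that $K\leq n^{1/3-\delta}$, or that $B$ is transitive and
$K\leq n^{1/2-\delta}$. If $\theta\leq1-\eps$, no polynomial of degree at most $n^{\delta/41}$ achieves
weak recovery. If $\theta\geq1+\eps$, weak recovery is possible in polynomial time.
\end{cor}

\begin{proof}
Removing the diagonal changes the operator norm by at most $\|B\|_{op}$, so
$\|A\|_{op}=\theta\sqrt n\,(1+O(K/n))$. Both $\|A\|_\infty$ and $\|A\1\|_\infty$ are at most
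$\|B\|_{op}=\theta K/\sqrt n$, and $\|A\|_{row}^2\leq(n/K)\|B\|_{op}^2=\theta^2K$. Apply
Theorem~\ref{thm:main} with $\eta=Kn^{-1/3}$ or $\eta=Kn^{-1/2}$. For the second claim, add noise so that
$\theta\leq2$, and apply Theorem~\ref{thm:upper}.
\end{proof}

The exponents $1/3$ and $1/2$ cannot be increased, as we prove in Appendix~\ref{app:sharp}.

\begin{prop}\label{prop:sharp}
Fix $\delta\in(0,1/6)$. Each statement holds along an infinite sequence of values of $n$.
\begin{enumerate}
\item There is a balanced block model with $K\asymp n^{1/3+\delta}$ and $\theta=O(n^{-\delta/4})$, in
which a polynomial-time algorithm recovers all the groups exactly, with probability $1-o(1)$.
\item There is a transitive balanced block model with $\|A\|_{row}^2\leq n^{1/2+\delta}$,
$\|A\|_\infty\leq n^{-1/6}$ and $\|A\|_{op}\leq n^{1/3}$, in which a polynomial-time algorithm recovers the
partition exactly, with probability $1-o(1)$.
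\end{enumerate}
In both models, a polynomial of bounded degree achieves weak recovery.
\end{prop}

In the first model, the row norms of $Y$ carry a vanishing amount of information on the labels. One
multiplication by $Y$ concentrates this information on two groups, which are then identified. The other
groups follow one after the other. Related mechanisms appear in community detection with side
information \cite{KMS16} and in spatial coupling \cite{KRU11}.

\section{Bounding cumulants of permuted matrices}\label{sec:method}

We prove Theorem~\ref{thm:main} in a more general model. The index set is either $I=I_1$, and all pairs
are observed, or $I=I_1\sqcup I_2$, and the pairs with one index of each type are observed. Let
$n_t=|I_t|$. Independently across types, the indices of type $t$ receive labels $\pi^*(i)$ in a
probability space $(\Omega_t,P_t)$, in one of two ways.
\begin{itemize}
\item The labels are i.i.d.\ with law $P_t$. We then set $z_t=0$.
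\item The set $\Omega_t$ is finite, $P_t$ is uniform, and the labels are drawn without replacement. We
then set $z_t=1/|\Omega_t|$.
\end{itemize}
In both cases $z_t\leq1/n_t$. We observe $Y_{ij}=X_{ij}+E_{ij}$, with $X_{ij}=A(\pi^*(i),\pi^*(j))$ for a
symmetric kernel $A$ on $\Omega=\sqcup_t\Omega_t$. With two types, $A$ vanishes on pairs of labels of the
same type. With one type and no replacement, $A$ vanishes on the diagonal.

Put $N_i=\sqrt{n_t}$ for $i\in I_t$, and $N=\min_iN_i$. We work with the measure
\[
\nu:=\sum_t\sqrt{n_t}\,P_t,\qquad\text{and write}\qquad Af(y)=\int A(y,y')f(y')\,d\nu(y').
\]

\begin{thm}\label{thm:general}
Let $\eta\geq1/N$. Assume that
\begin{equation}\label{eq:H}
\|A\|_{L^2(\nu)\to L^2(\nu)}\leq1,\qquad\sup|A|\leq\eta,\qquad r:=\sup_y\int A(y,y')^2d\nu(y')\leq\eta,
\end{equation}
and that one of the following holds.
\begin{itemize}
\item[\rm(a)] There is one type, and both $r$ and $\sup|A1|$ are at most $\beta:=\eta N^{-1/3}$.
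\item[\rm(b)] A group $\Gamma$ of bijections of $\Omega$ preserves $\nu$ and $A$, and
$\sup|Af|\leq\eta\sup|f|$ for every bounded $\Gamma$-invariant function $f$.
\end{itemize}
Then \eqref{eq:main} holds for every square-integrable function $x$ of $k$ labels.
\end{thm}

In model \eqref{eq:model}, $\nu$ gives mass $n^{-1/2}$ to each point of $[n]$ and $N=\sqrt n$. With
$\Gamma$ the automorphism group, Theorem~\ref{thm:main} is thus a special case. From now on we put
$L=2D+k\geq3$, and we assume $L^{40}\eta\leq1$, since otherwise there is nothing to prove.

\subsection{Core bound on graph integrals}

Let $H$ be a loopless graph with a set $R$ of roots that meets each of its components. Define
\[
d_H(y_R):=\int\prod_{uv\in E(H)}A(y_u,y_v)\prod_{v\notin R}d\nu(y_v)\enspace.
\]
Let $c(H)=|E(H)|-|V(H)\setminus R|$. This is the number of independent cycles of $H$ once the roots are
glued into one vertex. Let $\ell(H)$ be the number of vertices of degree one outside $R$, and put
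$g(H)=c(H)+\ell(H)$.

\begin{lem}\label{lem:core}
Under the assumptions of Theorem~\ref{thm:general}, $\ \sup|d_H|\leq\eta^{g(H)}$.
\end{lem}

The proof is in Appendix~\ref{app:core}. Mingo and Speicher \cite{MS12} bound such integrals by products
of operator norms, by reading a graph as a composition of operators. We use a composition in which each
vertex is created by one edge and removed by another. Every other incidence between a vertex and an edge
then yields a factor $\sqrt\eta$. Subdividing an edge costs nothing, which gives the sharp constant.

\subsection{From cumulants to graph integrals}

Let $x=F(\pi^*_R)$, where $R\subset I$ and $|R|=k$. We may assume that $\E x=0$ and $\Var(x)=1$. Set $F=0$
on the tuples that sampling without replacement excludes. Any other tuple is at least as likely under
the model as under i.i.d.\ labels. Hence $\E|F|\leq1$ for i.i.d.\ labels.

Fix $\alpha$ with $1\leq|\alpha|\leq D$, and view it as a graph on $I$. Let $\alpha^+$ consist of the
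edges of $\alpha$ and of one more element $e_0$, which has vertex set $R$ and variable $X_{e_0}=x$. For
$S\subset\alpha^+$, let $V(S)$ be the set of vertices covered by $S$, and put $V=V(\alpha^+)$. When
counting components and cycles, we treat $e_0$ as a fixed path through $R$. Let $c$ be the number of
independent cycles of $\alpha^+$, and $\ell$ its number of vertices of degree one outside $R$. Set
\[
g=c+\ell\geq1,\qquad\qquad W=\prod_{v\in V\setminus R}N_v^{-1}\enspace.
\]
We shall prove that
\begin{equation}\label{eq:kappa}
|\kappa_{x,\alpha}|\leq2W(L^{19}\eta)^{g/2}\enspace.
\end{equation}

\paragraph{Step 1: Expansion.}
We consider partitions $\sigma$ of $V(S)$ in which each block $b$ has a single type $t(b)$. Let
$\tau(S,\sigma)$ be the expectation of $\prod_{e\in S}X_e$ when the vertices of a block share one label
and the blocks have independent labels. Put
\[
\omega(S,\sigma)=\tau(S,\sigma)\prod_{b\in\sigma}(-z_{t(b)})^{|b|-1}(|b|-1)!\ ,\qquad
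w(U)=\prod_t\ \prod_{0\leq i<|U\cap I_t|}\frac1{1-iz_t}\enspace.
\]
Sampling without replacement is i.i.d.\ sampling conditioned on the labels being distinct. M\"obius
inversion of this condition gives
\begin{equation}\label{eq:moment}
\E\prod_{e\in S}X_e=w(V(S))\sum_\sigma\omega(S,\sigma)\enspace.
\end{equation}
Call $(S,\sigma)$ a \emph{cluster} if the quotient graph $S/\sigma$ is connected. In general, $\omega$
factorizes over the components of $S/\sigma$, and these are clusters with disjoint vertex sets.

A \emph{configuration} is a set of clusters $(S_1,\sigma_1),\ldots,(S_s,\sigma_s)$ such that the $S_j$
partition $\alpha^+$. The sets $V_j=V(S_j)$ may overlap. We number the clusters so that $e_0\in S_1$.
Insert \eqref{eq:moment} in the formula for a cumulant in terms of moments, and group the terms by
configuration. This gives
\begin{equation}\label{eq:expansion}
\kappa_{x,\alpha}=\sum_{\text{configurations}}\Phi(V_1,\ldots,V_s)\prod_{j=1}^s\omega(S_j,\sigma_j)\enspace,
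\end{equation}
where, with $\mathcal P$ running over the partitions of $[s]$,
\[
\Phi=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{J\in\mathcal P}u(J),\qquad
u(J)=w\Big(\bigcup_{j\in J}V_j\Big)\,\1\{(V_j)_{j\in J}\text{ are disjoint}\}.
\]

\paragraph{Step 2: Weak dependencies.}
To a configuration we attach three integers. The number of identifications is
$m=\sum_j(|V_j|-|\sigma_j|)$. The number of overlaps is $o=\sum_j|V_j|-|V|$. Finally, $q$ is the number of
components of the intersection graph of $V_1,\ldots,V_s$. We have $o\geq s-q$ and $\sum_j|V_j|\leq L$.

\begin{lem}\label{lem:weak}
We have $|\Phi(V_1,\ldots,V_s)|\leq e\,s^{2s}(L/N)^{2(q-1)}$.
\end{lem}

This is a version, for overlapping sets, of the bounds of F\'eray \cite{Fer18} and of \cite{EGV25}. As in
\cite{EGV25}, it comes from the order of vanishing of a power series. Appendix~\ref{app:weak} gives a short
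proof.

\paragraph{Step 3: Leveraging Lemma~\ref{lem:core}.}
A cluster has weight zero if its quotient has a loop, or if $j=1$ and two vertices of $R$ are identified.
We discard such configurations. Let $H_1$ be $S_1/\sigma_1$ with $e_0$ removed, rooted at $R$. For
$j\geq2$, let $H_j=S_j/\sigma_j$, rooted at one vertex $v$ with $N_v=N$. Such a vertex exists because
every edge meets every type. Write $c_j,\ell_j,g_j$ for the parameters of $H_j$. For $j\geq2$, the graph
$H_j$ has an edge, so $g_j\geq1$.

By Lemma~\ref{lem:core}, and since $\E|F|\leq1$, we have
$|\tau(S_j,\sigma_j)|\leq\eta^{g_j}\prod N_v^{-1}$, where the product is over the non-root vertices of
$H_j$. Each identification removes one factor $N_v^{-1}$ from this product, and brings a factor
$z_t\leq N_v^{-2}$. With $\sigma!=\prod_{b\in\sigma}(|b|-1)!$, we deduce that
\[
\prod_j|\omega(S_j,\sigma_j)|\ \leq\ W\,N^{s-1-m-o}\,\eta^{\sum_jg_j}\prod_j\sigma_j!\enspace.
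\]
Here $N^{s-1}$ accounts for the roots of $H_2,\ldots,H_s$, and $N^{-o}$ for the repeated vertices. Define
\[
T:=\sum_jg_j+(o-s+q)+m+(q-1),
\]
which is a sum of non-negative integers. Lemma~\ref{lem:weak} and $1/N\leq\eta$ show that the term of
\eqref{eq:expansion} indexed by this configuration is at most, in absolute value,
\begin{equation}\label{eq:term}
W\,\eta^{T}\cdot e\,s^{2s}L^{2(q-1)}\prod_j\sigma_j!\enspace.
\end{equation}

We claim that $T$ controls all the other parameters:
\begin{equation}\label{eq:T}
s-1,\ o,\ m,\ q-1\ \leq\ T,\qquad\qquad g\leq2T\enspace.
\end{equation}
The first four bounds follow from $s-1\leq\sum_jg_j$. For the last one, let $h$ be the number of
components of $\alpha^+$. Counting edges and vertices gives $c=\sum_j(c_j-1)+o-m+h$. Adding $m$ edges
between identified vertices connects each $V_j$, so $h\leq q+m$. Therefore $c\leq\sum_jc_j+(o-s+q)$.
Next, a vertex counted in $\ell$ is counted in some $\ell_j$, unless it is identified with another vertex
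or is the root of one of $H_2,\ldots,H_s$. Therefore $\ell\leq\sum_j\ell_j+2m+(s-1)$. The sum of these two
inequalities gives $g\leq2T$. In particular $T\geq1$.

\paragraph{Step 4: Counting.}
Call a vertex a \emph{junction} if it lies in $R$ or if its degree in $\alpha$ is not two. In each
component of $\alpha$ that is a cycle avoiding $R$, we also declare one vertex to be a junction. The
junctions cut $\alpha$ into paths, possibly closed, which we call \emph{chains}. After gluing $R$ into
one vertex, we have $\sum_v(\deg v-2)\leq2c-2$. So at most $2c+\ell$ vertices outside $R$ have degree three
or more. It follows that there are at most $3c+2\ell\leq3g$ junctions outside $R$, and at most
$c+3g\leq4g$ chains.

Let us count the configurations with a given value of $T$. Along the chains, the cluster changes at no
more than $o\leq T$ interior vertices, and there are at most $(D+1)^T\leq L^T$ ways to choose these. They
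leave at most $4g+T\leq9T$ pieces, each assigned to one of at most $L$ clusters. There are thus at most
$L^{10T}$ choices for $(S_j)$.

Given $(S_j)$, the product $\prod_j\sigma_j!$ is the number of permutations of $\sqcup_jV_j$ whose cycles are
the blocks of the $\sigma_j$. These permutations are products of $m\leq T$ transpositions. So the sum of
$\prod_j\sigma_j!$ over the possible $(\sigma_j)$ is at most $L^{2T}$. Finally, \eqref{eq:T} and $s\leq L$
give $e\,s^{2s}L^{2(q-1)}\leq L^{7T}$. Summing \eqref{eq:term}, we obtain
$|\kappa_{x,\alpha}|\leq W\sum_{T\geq g/2}(L^{19}\eta)^T$, which proves \eqref{eq:kappa}.

\paragraph{Conclusion.}
The \emph{shape} of $\alpha$ is its class under the relabellings that preserve types and fix $R$ pointwise.
A shape is determined by the types of its junctions, and by the endpoints and the length of each chain.
Hence at most $2^{3g}(L^3+1)^{4g}\leq L^{19g}$ shapes have a given value of $g$. Each shape contains at most
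$\prod_{v\in V\setminus R}N_v^2=W^{-2}$ multisets $\alpha$. By \eqref{eq:kappa},
\[
\sum_{1\leq|\alpha|\leq D}\kappa_{x,\alpha}^2\ \leq\ 4\sum_{g\geq1}(L^{38}\eta)^g\ \leq\ L^{40}\eta\enspace.
\]
Together with \eqref{eq:SW}, this proves Theorem~\ref{thm:general}.\qed

\section{Seriation}\label{sec:seriation}

The seriation model of \cite{EGV25} has template $A_{ij}=\lambda\1\{0<|i-j|\leq\rho\}$. It is shown there
to be LD-hard when $\lambda$ is below $1\wedge(\sqrt n/\rho)$ by a polylogarithmic factor. The geometry of
the band plays no role in this barrier.

\begin{cor}
Let $\|A\|_\infty\leq\lambda$, and assume that each row of $A$ has at most $2\rho$ non-zero entries. Then
\eqref{eq:main} holds with $\eta=\max(\lambda,\,2\lambda\rho/\sqrt n,\,1/\sqrt n)$.
\end{cor}

\begin{proof}
We may assume $\eta\leq1$. Then $\|A\|_{op}$, $\|A\|_{orb}$ and $\|A\|_{row}^2$ are all at most
$2\lambda\rho\leq\eta\sqrt n$. Apply Theorem~\ref{thm:main}(b).
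\end{proof}

When the latent space has no boundary, we get the exact constant. Let $G$ be an abelian group of order $n$.
Let $A_{ij}=a(i-j)$ for an even profile $a$ with $a(0)=0$, centered so that $\sum_ja(j)=0$. This template is
transitive. Its eigenvalues are the Fourier coefficients $\hat a(\chi)=\sum_ja(j)\chi(j)$. So
Corollary~\ref{cor:dichotomy} reads as follows.

\begin{cor}
Fix $\delta\in(0,1/2]$ and $\eps>0$. Assume that $\max_j|a(j)|\leq n^{-\delta}$ and
$\sum_ja(j)^2\leq n^{1/2-\delta}$. If $\max_\chi|\hat a(\chi)|\leq\sqrt n$, no polynomial of degree at most
$n^{\delta/41}$ achieves weak recovery. If $\max_\chi|\hat a(\chi)|\geq(1+\eps)\sqrt n$, weak recovery is
possible in polynomial time.
\end{cor}

For the centered circular band with $n^{1/2+\delta}\leq\rho=o(n)$, the largest coefficient is
$(2+o(1))\lambda\rho$. The threshold is therefore $\lambda=\sqrt n/(2\rho)$. The corollary also covers
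oscillating profiles, discrete tori and hypercubes. It holds on non-abelian groups too, with the operator
norm of the convolution by $a$ in place of $\max_\chi|\hat a(\chi)|$.

\section{Clustering with constant size groups}\label{sec:clustering}

Split $[n]$ uniformly at random into $K$ groups of size $n/K$. For $i$ in group $a$, we observe
$Y_{ij}=\mu_{aj}+E_{ij}$, $j\in[p]$. The $p$ vectors $(\mu_{1j},\ldots,\mu_{Kj})$ are independent copies of a
random vector $v\in\R^K$, and we write $\Sigma=\E[vv^T]$.

\begin{cor}
Assume that $\sum_av_a=0$, and that the law of $v$ is invariant under a transitive group of permutations of
$[K]$. Let $\eta\geq(n\wedge p)^{-1/2}$ be such that, almost surely,
\[
\|v\|_\infty\leq\eta,\qquad\sqrt n\,\|v\|^2\leq\eta K,\qquad\sqrt p\;\E\|v\|^2\leq\eta K.
\]
If $\sqrt{np}\,\|\Sigma\|_{op}\leq K$, then \eqref{eq:main} holds for every function $x$ of the groups of $k$
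points.
\end{cor}

\begin{proof}
We use two types. The rows draw labels $(a,l)\in[K]\times[n/K]$ without replacement, the columns draw
i.i.d.\ labels $v$, and $A((a,l),v)=v_a$. The squared norm of $A$ on $L^2(\nu)$ is
$\sqrt{np}\,\|\Sigma\|_{op}/K$, so \eqref{eq:H} holds. Let $\Gamma$ be generated by the given group, acting on
$a$ and $v$, and by the permutations of $l$. An invariant function $f$ is constant on the row labels, and
$\E[v_af(v)]$ does not depend on $a$. Since $\sum_av_a=0$, we get $Af=0$. Apply Theorem~\ref{thm:general}(b).
\end{proof}

For exchangeable centers, the separation $\bar\Delta^2=\E\|\mu_1-\mu_2\|^2/2$ equals $p\|\Sigma\|_{op}$. The
last condition becomes
\[
\bar\Delta^2\leq\sqrt{pK^2/n}\enspace.
\]
This is the spectral term in the barrier of \cite{EGV25}, without the logarithmic loss. If the coordinates
of $v$ have a fixed modulus, the other conditions hold at this threshold with $\eta=K/\sqrt{n\wedge p}$. The
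bound of \cite{EGV25}, which is specific to Gaussian centers, covers a wider range of $K$.

\begin{thebibliography}{CMSW25}\small

\bibitem[BB25]{BB25} K.~Bangachev and G.~Bresler. Graph quasirandomness for hypothesis testing of
stochastic block models. Preprint, 2025.

\bibitem[BBP05]{BBP05} J.~Baik, G.~Ben Arous and S.~P\'ech\'e. Phase transition of the largest eigenvalue for
nonnull complex sample covariance matrices. \emph{Ann. Probab.}, 2005.

\bibitem[BGN11]{BGN11} F.~Benaych-Georges and R.~R.~Nadakuditi. The eigenvalues and eigenvectors of finite,
low rank perturbations of large random matrices. \emph{Adv. Math.}, 2011.

\bibitem[BS10]{BS10} Z.~Bai and J.~W.~Silverstein. \emph{Spectral Analysis of Large Dimensional Random
Matrices}. Springer, 2010.

\bibitem[CGGV25]{CGGV25} A.~Carpentier, S.~M.~Giancola, C.~Giraud and N.~Verzelen. Low-degree lower bounds via
almost orthonormal bases. arXiv:2509.09353.

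\bibitem[CGV25]{CGV25} A.~Carpentier, C.~Giraud and N.~Verzelen. Phase transition for stochastic block model
with more than $\sqrt n$ communities. Preprint, 2025.

\bibitem[CMSW25]{CMSW25} B.~Chin, E.~Mossel, Y.~Sohn and A.~S.~Wein. Stochastic block models with many
communities and the Kesten--Stigum bound. Preprint, 2025.

\bibitem[EGV25a]{EGV25a} B.~Even, C.~Giraud and N.~Verzelen. Computational lower bounds in latent models:
clustering, sparse-clustering, biclustering. Preprint, 2025.

\bibitem[EGV25b]{EGV25} B.~Even, C.~Giraud and N.~Verzelen. Computational barriers for permutation-based
problems, and cumulants of weakly dependent random variables. arXiv, July 2025.

\bibitem[EH25]{EH25} D.~Elimelech and W.~Huleihel. Detecting arbitrary planted subgraphs in random graphs.
arXiv:2503.19069.

\bibitem[F\'er18]{Fer18} V.~F\'eray. Weighted dependency graphs. \emph{Electron. J. Probab.}, 2018.

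\bibitem[FJSW26]{FJSW26} D.~Fu, C.~Jones, Y.~Sohn and A.~S.~Wein. Degree-$o(n)$ optimality of approximate
message passing. arXiv:2611.35830.

\bibitem[FS26]{FS26} D.~Fu and Y.~Sohn. Low-degree estimation thresholds in planted hypergraphs and tensor PCA.
arXiv:2605.30113.

\bibitem[Hop18]{Hop18} S.~Hopkins. \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis,
Cornell University, 2018.

\bibitem[Hua18]{Hua18} J.~Huang. Mesoscopic perturbations of large random matrices. \emph{Random Matrices
Theory Appl.}, 2018.

\bibitem[Hul26]{Hul26} W.~Huleihel. Recovery of planted subgraphs. arXiv:2607.00897.

\bibitem[KMS16]{KMS16} V.~Kanade, E.~Mossel and T.~Schramm. Global and local information in clustering labeled
block models. \emph{IEEE Trans. Inform. Theory}, 2016.

\bibitem[KRU11]{KRU11} S.~Kudekar, T.~Richardson and R.~Urbanke. Threshold saturation via spatial coupling.
\emph{IEEE Trans. Inform. Theory}, 2011.

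\bibitem[LEC67]{LEC67} A.~Lempel, S.~Even and I.~Cederbaum. An algorithm for planarity testing of graphs. In
\emph{Theory of Graphs}, 1967.

\bibitem[LG24]{LG24} Y.~Luo and C.~Gao. Computational lower bounds for graphon estimation via low-degree
polynomials. arXiv:2308.15728.

\bibitem[MS12]{MS12} J.~A.~Mingo and R.~Speicher. Sharp bounds for sums associated to graphs of matrices.
\emph{J. Funct. Anal.}, 2012.

\bibitem[MWZ23]{MWZ23} C.~Mao, A.~S.~Wein and S.~Zhang. Detection-recovery gap for planted dense cycles.
\emph{COLT}, 2023.

\bibitem[Rob39]{Rob39} H.~E.~Robbins. A theorem on graphs, with an application to a problem of traffic control.
\emph{Amer. Math. Monthly}, 1939.

\bibitem[SW22]{SW22} T.~Schramm and A.~S.~Wein. Computational barriers to estimation from low-degree
polynomials. \emph{Ann. Statist.}, 2022.

\bibitem[SW25]{SoW25} Y.~Sohn and A.~S.~Wein. Sharp phase transitions in estimation with low-degree
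polynomials. \emph{STOC}, 2025.

\bibitem[Wei25]{Wein25} A.~S.~Wein. Computational complexity of statistics: new insights from low-degree
polynomials. Preprint, 2025.

\bibitem[YZZ24]{YZZ24} X.~Yu, I.~Zadik and P.~Zhang. Counting stars is constant-degree optimal for detecting any
planted subgraph. \emph{COLT}, 2024.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:core}}\label{app:core}

Write $\bar H$ for the connected graph obtained from $H$ by gluing the roots. An edge between two roots
becomes a loop of $\bar H$. Recall that $\eta\leq1$.

\subsection{Graphs without bridges}

Given an ordering of the edges, we call an incidence $(v,e)$ \emph{first} if $v\notin R$ and $e$ is the
earliest edge at $v$. We call it \emph{last} if $v\notin R$ and $e$ is the latest edge at $v$. All other
incidences, including those at the roots, are \emph{middle}. If $\bar H$ has no bridge, every non-root vertex
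has degree at least two, so no incidence is both first and last. The next lemma is an edge version of the
$st$-numberings of \cite{LEC67}.

\begin{lem}\label{lem:order}
If $\bar H$ has no bridge, its edges can be ordered so that no edge has two first incidences or two last
incidences.
\end{lem}

\begin{proof}
A connected bridgeless graph can be built from any one of its vertices by adding ears \cite{Rob39}. An ear is a
path whose endpoints $a,b$ are already present, possibly equal, and whose interior vertices are new. We start
from the glued root, and assign distinct real times to the edges.

Let $t_-(v)<t_+(v)$ be the earliest and the latest time at a vertex $v$ already present, with $t_\pm=\pm\infty$
at the root. At least one of $t_-(a)<t_+(b)$ and $t_-(b)<t_+(a)$ holds, say the former. Give the edges of the
ear increasing times from $a$ to $b$, inside the interval $(t_-(a),t_+(b))$. Then no new edge is first at its
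endpoint on the side of $a$, and no new edge is last at its endpoint on the side of $b$. An old incidence either
keeps its status or becomes middle. So the property is preserved.
\end{proof}

\begin{lem}\label{lem:bridgeless}
Assume \eqref{eq:H}, and that $\bar H$ has no bridge. For all functions $\phi_v$ bounded by one, and all $y_R$,
\[
\Big|\int\prod_{uv\in E(H)}A(y_u,y_v)\prod_{v\notin R}\phi_v(y_v)\,d\nu(y_v)\Big|\leq\eta^{c(H)}.
\]
If $H$ has one root and at least one edge, the bound improves to $r\,\eta^{c(H)-1}$.
\end{lem}

\begin{proof}
Order the edges as in Lemma~\ref{lem:order}. After $j$ edges, call a non-root vertex \emph{open} if its first
edge has appeared but not its last, and \emph{closed} if both have appeared. Multiply the first $j$ edge factors
and the weights $\phi_v$ of the open and closed vertices, and integrate out the closed vertices. This defines a
function $\psi_j$ of the open vertices. We have $\psi_0=1$, and the final $\psi_j$ is the integral to be bounded.

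We follow the norm of $\psi_j$ in $L^2$ of the product measure. The weights do not increase it. There are four
cases, according to the incidences of the $j$-th edge $uv$ at $u$ and at $v$.
\begin{itemize}
\item (middle, middle). We multiply by $A(y_u,y_v)$. The norm is multiplied by at most $\eta$.
\item (middle, first). We multiply by $A(y_u,y_v)$, and $y_v$ is a new variable. Integrating the square over
$y_v$ first shows that the norm is multiplied by at most $\sqrt r$.
\item (middle, last). We integrate over $y_v$ against $A(y_u,y_v)$. By the Cauchy--Schwarz inequality, the norm
is multiplied by at most $\sqrt r$.
\item (last, first). We apply the operator $A$ in one variable, which replaces $y_u$ by $y_v$. The norm does not
increase.
\end{itemize}
Since $r\leq\eta$, each middle incidence contributes a factor of at most $\sqrt\eta$. There are
$2|E(H)|-2|V(H)\setminus R|=2c(H)$ of them, which gives the first claim. If there is one root, the earliest edge
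falls under the second case and the latest edge under the third. Together they contribute $r$ instead of $\eta$.
\end{proof}

\subsection{Bridges}

We argue by induction on the number of edges, the case without edges being trivial. Under (a), we prove at the
same time that
\begin{equation}\label{eq:L2}
\|d_H\|_{L^2(\nu)}\leq\sqrt N\,\beta\,\eta^{g(H)-1}\qquad\text{if $H$ has one root and at least one edge.}
\end{equation}

Delete the bridges of $\bar H$, and let $H_0$ be the subgraph of $H$ that corresponds to the component of the
glued root. The rest of $H$ splits into \emph{branches}. A branch consists of a bridge from a vertex $u$ of $H_0$
to a vertex $u'$, and of a connected graph $H'$ rooted at $u'$. Integrating out the branch gives the factor
$\phi(y_u)$, where $\phi=Ad_{H'}$. Let $\gamma=g(H')$ if $H'$ has an edge, and $\gamma=1$ otherwise. Then $g(H)$
is the sum of $c(H_0)$ and of the $\gamma$'s of all the branches. We claim that
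\begin{equation}\label{eq:branch}
\sup|\phi|\leq\eta^\gamma,\qquad\text{and, under (a),}\qquad
\|\phi\|_{L^2(\nu)}\leq\sqrt N\,\beta\,\eta^{\gamma-1}.
\end{equation}

Under (b), the function $d_{H'}$ is $\Gamma$-invariant. So $\sup|\phi|\leq\eta^{1+g(H')}\leq\eta^\gamma$.

Under (a), if $H'$ has no edge, then $\phi=A1$, and \eqref{eq:branch} holds because $\nu(\Omega)=N$. Otherwise,
\eqref{eq:L2} holds for $H'$. Since $A$ is a contraction of $L^2(\nu)$, this gives the second bound in
\eqref{eq:branch}. For the first, the Cauchy--Schwarz inequality gives
\[
\sup|\phi|\leq\sqrt r\,\|d_{H'}\|_{L^2(\nu)}\leq\sqrt N\,\beta^{3/2}\eta^{\gamma-1}=\eta^{\gamma+1/2}.
\]
This is the only place where the exponent $1/3$ is used.

Lemma~\ref{lem:bridgeless}, applied to $H_0$ with the branch factors as weights, now yields
$\sup|d_H|\leq\eta^{g(H)}$. It remains to check \eqref{eq:L2}. If $H_0$ has an edge, the improved bound of
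Lemma~\ref{lem:bridgeless} gives $\sup|d_H|\leq\beta\eta^{g(H)-1}$, which suffices. Otherwise $d_H$ is a product
of branch factors. We bound one of them in $L^2(\nu)$ and the others uniformly, by \eqref{eq:branch}.\qed

\section{Proof of Lemma~\ref{lem:weak}}\label{app:weak}

For $J\subset[s]$ and $\zeta\in\mathbb C$, put
\[
v_t(J)=\sum_{j\in J}|V_j\cap I_t|,\qquad w_\zeta(J)=\prod_t\prod_{0\leq i<v_t(J)}(1-i\zeta z_t)^{-1}.
\]
Define $u_\zeta$ and $\Phi(\zeta)$ as in Step 1, with $w_\zeta(J)$ in place of $w(\cup_{j\in J}V_j)$. Then
$\Phi=\Phi(1)$.

Let $|\zeta|\leq N^2/L^2$, and recall that $z_t\leq N^{-2}$. For any partition $\mathcal P$, the numbers
$|i\zeta z_t|$ that occur in $\prod_{J\in\mathcal P}w_\zeta(J)$ sum to at most $1/2$. So this product has modulus
at most $e$. Hence $\Phi$ is analytic on this disc, and $|\Phi(\zeta)|\leq e\,s^{2s}$ there. The radius is at
least one. By the Schwarz lemma, it suffices to prove that $\Phi(\zeta)=O(\zeta^{q-1})$ as $\zeta\to0$.

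The coefficient of $\zeta^a$ in $\log w_\zeta(J)$ is $a^{-1}\sum_tz_t^a\sum_{i<v_t(J)}i^a$. This is a polynomial of
degree at most $a+1$ in the indicators $\1\{j\in J\}$, with no constant term. Writing it in multilinear form and
exponentiating, we get
\[
w_\zeta(J)=\prod_{\emptyset\neq U\subset J}(1+f_U(\zeta)),\qquad\text{with}\quad f_U(\zeta)=O(\zeta^{|U|-1}).
\]
For each pair $U=\{j,j'\}$ with $V_j\cap V_{j'}\neq\emptyset$, replace $f_U$ by $-1$. The product then equals
$u_\zeta(J)$. Expanding it gives a sum over the hypergraphs on $J$, with weights that factorize over components. By
M\"obius inversion,
\[
\Phi(\zeta)=\sum_{\mathcal H\text{ connected hypergraph on }[s]}\ \prod_{U\in\mathcal H}f_U(\zeta).
\]
The intersecting pairs leave $q$ components. So the other hyperedges of a connected $\mathcal H$ satisfy
$\sum(|U|-1)\geq q-1$, and each term is $O(\zeta^{q-1})$.\qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

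The constants below depend only on $\eps$. By changing the sign of $Y$, adding noise and rescaling, we may assume
that both the largest eigenvalue and the operator norm of $A/\sqrt n$ equal $1+\eps$. Complete $Y$ into a
symmetric matrix with independent $\mathcal N(0,2)$ diagonal entries. Then $M:=Y/\sqrt n=X/\sqrt n+G$, where $X$ is
the permuted template and $G$ is a normalized GOE matrix. We first argue conditionally on $\pi^*$.

\paragraph{Choice of the projector.}
Let $J(t)$ be the number of eigenvalues of $A/\sqrt n$ above $t$. Cut $[1+\eps/4,1+3\eps/4]$ into
$\lceil\log_2n\rceil$ intervals of equal length $2\omega$. On this range $1\leq J\leq n$. So the midpoint $t_0$ of
one of the intervals satisfies
\[
d:=J(t_0-\omega)\leq2J(t_0+\omega).
\]
Let $\Pi$ and $\Pi^*$ be the spectral projectors of $A/\sqrt n$ and $X/\sqrt n$ on $(t_0-\omega,\infty)$. Let
$\hat\Pi$ be the spectral projector of $M$ on $(z_0,\infty)$, where $z_0=t_0+1/t_0$. We replace $\hat\Pi$ by zero
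if its rank exceeds $d$.

\paragraph{Resolvent.}
Write $X/\sqrt n=U\Theta U^T+X'$, where the diagonal matrix $\Theta$ holds the eigenvalues of modulus above
$n^{-1/8}$, and $\|X'\|_{op}\leq n^{-1/8}$. Since $\|A\|_F^2\leq n^{3/2}$, the matrix $U$ has at most $n^{3/4}$
columns. Let $Q(z)=(z-G-X')^{-1}$. Let $m(z)\in(0,1)$ solve $z=m+1/m$, and put $\xi=\log^{-2}n=o(\omega)$. We claim
that, with probability $1-o(1)$, we have $\|M\|_{op}\leq5$ and
\begin{equation}\label{eq:resolvent}
0\prec Q(z)\preceq CI,\qquad\|U^TQ(z)U-m(z)I\|_{op}\leq\xi,\qquad\text{for all }z\in[z_0,5].
\end{equation}
We use two classical facts \cite{BS10}: $\|G\|_{op}\to2$, and the spectral distribution of $G$ converges to the
semicircle law at a polynomial rate. They give the bounds on $M$ and $Q$, and
$n^{-1}\mathrm{Tr}(z-G)^{-1}=m(z)+o(\xi)$. By the resolvent identity, dropping $X'$ changes $Q$ by $O(n^{-1/8})$.
Now condition on the spectrum of $G$, and fix a unit vector $v$. By orthogonal invariance and concentration on the
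sphere, $v^T(z-G)^{-1}v$ is within $\xi/4$ of the normalized trace, except with probability $2e^{-cn\xi^2}$. We
take a union bound over a $1/4$-net of the unit sphere of the range of $U$, of size at most $9^{n^{3/4}}$, and over a
grid of $n$ values of $z$. This proves \eqref{eq:resolvent}.

\paragraph{Eigenvalues and eigenvectors.}
Put $S=U^TQ(z_0)U$. Since $z_0-M=Q(z_0)^{-1}-U\Theta U^T$, the number of eigenvalues of $M$ above $z_0$ equals the
number of eigenvalues of $S^{1/2}\Theta S^{1/2}$ above one. By Ostrowski's theorem and \eqref{eq:resolvent}, the
eigenvalues of this matrix are those of $\Theta$, multiplied by factors within $\xi$ of $1/t_0$. So this number lies
between $J(t_0+\omega)\geq d/2$ and $d$.

Let $Mv=zv$, with $\|v\|=1$ and $z>z_0$, and put $b=U^Tv$. Then $v=Q(z)U\Theta b$. This gives $\|b\|\geq1/(2C)$ and
$\|(I-m(z)\Theta)b\|\leq2\xi\|b\|$. If $\Theta_{jj}\leq t_0-\omega$, then $1-m(z)\Theta_{jj}\geq\omega/2$. These
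coordinates therefore carry a fraction $o(1)$ of $\|b\|^2$, and $\|\Pi^*v\|^2$ is bounded away from zero.

\paragraph{Conclusion.}
We always have $\langle\hat\Pi,\Pi^*\rangle\geq0$. Hence $\E\langle\hat\Pi,\Pi^*\rangle\geq c_1d$ for some $c_1>0$,
and $\E\|c_1\hat\Pi-\Pi^*\|_F^2\leq(1-c_1^2)d$. By exchangeability, $\hat x=c_1\hat\Pi_{12}$ satisfies
$n(n-1)\E(\hat x-x)^2\leq(1-c_1^2)d$. On the other hand,
\[
n(n-1)\Var(x)=d-\sum_i\Pi_{ii}^2-\frac{(\1^T\Pi\1-d)^2}{n(n-1)}\enspace.
\]
Since $\Pi\preceq A^2/n$, we have $\Pi_{ii}\leq n^{-1/2}$, $d\leq\sqrt n$ and $\1^T\Pi\1=o(n)$. So the right-hand side
is $(1-o(1))d$, and the theorem follows.\qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

We use Gaussian hypercontractivity in the following form. Let $f$ be a polynomial of degree at most three in
Gaussian variables, with variance at most $\sigma^2$. Then each moment of $(f-\E f)/\sigma$ is bounded, and
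$|f-\E f|\leq\sigma\log^2n$ except with probability $n^{-\omega(1)}$. Means and variances below are conditional on
$\pi^*$. We extend $X$ and $Y$ to symmetric matrices with zero diagonal.

\subsection{A block model with $n^{1/3+\delta}$ groups}

Let $n=Ks$, with $K\asymp n^{1/3+\delta}$ even, and put $\lambda=n^{-\delta/4}K/\sqrt n$. Let $\Lambda$ be the
Laplacian of the path on $[K]$ whose edge $\{a,a+1\}$ has weight $1$ if $a<K/2$, and weight $2$ otherwise. Let
$u=e_1-e_2$. Let $\chi_a=-K^{-1/2}$ for $a\leq K/2$, and $\chi_a=K^{-1/2}$ otherwise. Define
\[
B=\lambda\,(\Lambda+u\chi^T+\chi u^T).
\]
Then $B\1=0$ and $\|B\|_{op}\leq11\lambda$, so $\theta\leq11n^{-\delta/4}$. Write $a(i)$ for the group of item $i$.

\paragraph{Finding one group.}
The squared norm of row $j$ of $X$ has the form $\lambda^2s\,h_{a(j)}$, with $h_a=O(1)$. Apart from boundedly many
values of $a$, we have $h_a=6+o(1)$ for $a\leq K/2$ and $h_a=24+o(1)$ for $a>K/2$. Thus
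$\langle\chi,h\rangle=(9+o(1))\sqrt K$.

By adding Gaussian noise, split $Y$ into three independent copies $Y^{(1)},Y^{(2)},Y^{(3)}$, each with mean $X$ and
noise variance $3$. Set
\[
T_j=\sum_lY^{(1)}_{jl}Y^{(2)}_{jl},\qquad\qquad S_i=\sum_jY^{(3)}_{ij}T_j\enspace.
\]
We have $\E T_j=\lambda^2s\,h_{a(j)}=O(K)$. Therefore
\[
\E S_i=\lambda^3s^2\big(u_{a(i)}\langle\chi,h\rangle+O(1)\big)=\Delta\big(u_{a(i)}+O(K^{-1/2})\big),\qquad
\Delta:=\lambda^3s^2\langle\chi,h\rangle\asymp n^{1+3\delta/4}.
\]
Since $K\leq\sqrt n$, we have $\E T_j^2=O(n)$, and
\[
\Var(S_i)\leq3\sum_j\E T_j^2+\Var\Big(\sum_{j<l}(X_{ij}+X_{il})Y^{(1)}_{jl}Y^{(2)}_{jl}\Big)=O(n^2)+O(nK)=O(n^2).
\]
Hence, with probability $1-o(1)$, the $s$ largest values of $S_i$ are exactly those of group $1$.

\paragraph{Propagation.}
With probability $1-o(1)$, simultaneously for all groups $b$ and all items $i$ outside group $b$,
\[
\sum_{j:\,a(j)=b}Y_{ij}=\lambda s\big(\Lambda_{a(i)b}+O(K^{-1/2})\big)+O\big(\sqrt{s\log n}\big)
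=\lambda s\big(\Lambda_{a(i)b}+o(1)\big),
\]
because $\lambda\sqrt s=n^{-\delta/4}\sqrt K\geq n^{1/6}$ for large $n$. Suppose that groups $1,\ldots,b$ are known.
Among the remaining items, $\Lambda_{a(i)b}\leq-1$ on group $b+1$, and $\Lambda_{a(i)b}=0$ elsewhere. So the $s$
smallest sums identify group $b+1$. By induction, all the groups are recovered.

\paragraph{A polynomial estimator.}
Let $x=\1\{a(1)\leq2\}$, whose variance is of order $1/K$. For a large even constant $j$, the moment bounds give
$\E[((S_1/\Delta)^j-x)^2]=o(1/K)$. Averaging over the added noise yields a polynomial in $Y$ of degree at most $3j$,
whose error is no larger.

\subsection{A transitive model}

Let $K\equiv1\pmod4$ be prime, $n=2K$ and $\lambda=n^{-1/4+\delta/2}$. Let $B=\lambda C$, where $C_{ab}$ is the
Legendre symbol of $a-b$ modulo $K$. The matrix $C$ is symmetric and circulant, with zero diagonal, $C\1=0$ and
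$C^2=KI-\1\1^T$. So the template is transitive, $\|A\|_\infty=\lambda$, $\|A\|_{op}=\lambda\sqrt{2n}$ and
$\|A\|_{row}^2\leq n^{1/2+\delta}$. The stated bounds hold for large $n$, because $\delta<1/6$.

For $i\neq j$, the variable $(Y^2)_{ij}$ has variance $O(n)$. Its mean is
$\Delta:=2\lambda^2(K-1)\asymp n^{1/2+\delta}$ if $i$ and $j$ are in the same group, and $-2\lambda^2$ otherwise.
Thresholding at $\Delta/2$ therefore recovers the partition with probability $1-o(1)$. Finally, let $x$ indicate that
items $1$ and $2$ are in the same group, so that $\Var(x)\asymp1/n$. A large constant power of $(Y^2)_{12}/\Delta$
estimates $x$ with mean squared error $o(1/n)$.\qed

\end{document}
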